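\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Int}{int}

\begin{document}
\title[Topological index in lens spaces]
{On the topological index of high genus surfaces in lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the disk complex of a genus $g$ Heegaard surface of the lens space $L(p,q)$
has no homotopy in dimensions up to $2g-21p\sqrt g$.
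It follows that the topologically minimal Heegaard surfaces of any lens space have index $2g-O(\sqrt g)$.
\end{abstract}
\maketitle

\section{Introduction}

To a closed orientable surface $S$ in a $3$-manifold one associates a simplicial complex $\D_S$,
the {\em disk complex}.
\begin{itemize}
\item It has one vertex for each isotopy class of compressing disks of $S$.
\item Finitely many vertices span a simplex when they can be represented by disjoint disks.
\end{itemize}
Following Bachman \cite{Bachman}, one calls $S$ {\em topologically minimal} if $\D_S$ is not contractible.
Its {\em topological index} $\ind(S)$ is then the least $n$ for which $\D_S$ fails to be $(n-1)$-connected.

The topological index is modeled on the Morse index of a minimal surface,
and a basic problem is to compare it with the genus.
Lee \cite{Lee} joined $n+1$ parallel copies of a genus $h$ incompressible surface by tubes,
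and obtained a topologically minimal surface of genus $(n+1)h$ and index at most $n$.
So in a Haken manifold the index can stay below the genus.
In the $3$-sphere, on the other hand, a genus $g$ Heegaard surface has index $2g-1$.
This is due to Appel and to Campisi and Torres \cite{Campisi-Torres},
and Iguchi \cite{Iguchi} gave a proof by sweepouts.
For closed irreducible non-Haken manifolds, Li \cite{Li} proved that there are only finitely many
irreducible Heegaard splittings, so Heegaard surfaces of index $1$ have bounded genus.

In this paper, we determine the asymptotic behavior of the index in every lens space.
We write $L(p,q)$ with $1\le q<p$.
It has a single Heegaard surface of each positive genus, up to isotopy \cite{Bonahon-Otal}.

\begin{theorem}\label{main}
Let $S$ be a Heegaard surface of genus $g\ge 2$ in $L(p,q)$.
Then $\pi_i(\D_S)$ is trivial for $0\le i\le 2g-21p\sqrt g$.
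\end{theorem}

The coefficient $2$ is optimal in each lens space, as the next statement shows.

\begin{corollary}\label{law}
If $S$ is topologically minimal, then
\[
2g-21p\sqrt g\ \le\ \ind(S)\ \le\ 2g-1 .
\]
The surface $S$ is topologically minimal whenever $g-1$ is a prime greater than $3$.
\end{corollary}

Lee's construction, applied to $g$ parallel Heegaard tori, produces $S$ together with a $(g-2)$-sphere in $\D_S$.
By Theorem \ref{main}, for large $g$ the first essential sphere appears only in about twice that dimension.
The formula $2g-1$ itself fails for lens spaces: we will see genus $2$ examples of index $2$.
We expect the same growth rate in all non-Haken manifolds, but we do not prove this.
Our argument depends on a sweepout by tori.

In the $3$-sphere, every essential loop on a level sphere leads to a compressing disk.
A lens space has no sweepout by spheres, so we first remove a core,
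and the difficulty is to find cores that meet $S$ in few points and vary continuously in a family.
Section \ref{sec:null} gives a criterion for a sphere in the disk complex to be null-homotopic.
In Section \ref{sec:tori} we show that, in any generic position of $S$, some level torus contains
either a compressing loop or a core meeting $S$ in $O(\sqrt g)$ points.
In Section \ref{sec:annuli} we interpolate between such cores by narrow annuli.
Theorem \ref{main} is proved in Section \ref{sec:proof}.
Section \ref{sec:sharp} supplies the two further facts needed for Corollary \ref{law}.
They follow by standard methods, and we claim no novelty for them.

\section{Null-homotopy of spheres in disk complex}\label{sec:null}

From now on $M=L(p,q)$ and $S$ is a Heegaard surface of genus $g\ge2$.
All surfaces are smooth. For a compact surface $R$, let $\chi_-(R)$ be the sum of $\max(0,-\chi)$ over its components.
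A space is $(-1)$-connected if it is nonempty.

A disk in a handlebody is determined up to isotopy by its boundary.
Hence taking boundaries maps $\D_S$ onto a full subcomplex of the curve complex of $S$,
and the preimage of each simplex is a simplex.
This map is a homotopy equivalence, and we use the two complexes interchangeably.

A {\em weak disk} is an embedded disk $E\subset M$, transverse to $S$, such that $\partial E$ is an essential loop of $S$
and the other components of $E\cap S$ are loops inessential in $S$.
These are modeled on the shadows of \cite{Bachman}.
For an open set $O\subset M$, let $\E(O)$ be the complex whose vertices are the weak disks in $O$
(not their isotopy classes), and whose simplices are finite sets of pairwise disjoint weak disks.

By an innermost disk argument, the boundary of a weak disk bounds a compressing disk.
This gives a simplicial map $\E(M)\to\D_S$.
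Every finite subcomplex of $\D_S$ lifts to $\E(M)$:
represent the curves by geodesics, and span them by least area disks in the handlebodies,
for metrics with convex boundary \cite{Meeks-Yau}.
So it suffices to prove Theorem \ref{main} for $\E(M)$.

Let $\iota:\partial B^n\to\E(O)$ be simplicial for some triangulation.
A disk $E$ is {\em leading} at $x\in\partial B^n$ if the barycentric coordinate $\iota(x)_E$
is at least half the largest coordinate of $\iota(x)$.
For each disk $E$ in the image of $\iota$, choose an open ball $B_E$ with $E\subset B_E\subset O$,
so that disjoint disks have disjoint balls.
The following is a variant of the family used in \cite[Section 3]{Bachman}.

\begin{lemma}\label{family}
Choose any embedded disk $E^*\subset B_E$ for each $E$.
There is a continuous family of diffeomorphisms $\phi_x$, $x\in B^n$, compactly supported in $O$, with $\phi_0=\mathrm{id}$,
such that $\phi_x(E^*)=E$ whenever $x\in\partial B^n$ and $E$ is leading at $x$.
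\end{lemma}

\begin{proof}
Let $h_E^s$, $0\le s\le1$, be an ambient isotopy compactly supported in $B_E$ that carries $E^*$ to $E$.
For $y\in\partial B^n$ and $0\le r\le 1$, put
\[
\phi_{ry}=\prod_E h_E^{\,r\min(1,\,2n\,\iota(y)_E)} .
\]
The non-trivial factors have disjoint supports. A leading disk has coordinate at least $1/2n$.
\end{proof}

A {\em system of walls} is a family of sets $Y_x\subset M$, $x\in B^n$, such that $\{(x,z):z\in Y_x\}$ is closed.
Let $\Hm^k$ denote $k$-dimensional Hausdorff measure, so that $\Hm^0$ is the counting measure.
Our criterion is a graded selection theorem in the spirit of Michael \cite{Michael}.

\begin{lemma}\label{selection}
Suppose that a system of walls has the following properties.
\begin{enumerate}
\item For $x\in\partial B^n$, the leading disks at $x$ are disjoint from $Y_x$.
\item For every $j\ge-1$, the set of $x$ such that $\E(O-Y_x)$ is not $j$-connected is $\Hm^{j+1}$-null.
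\end{enumerate}
Then $\iota$ extends to a map $B^n\to\E(O)$.
\end{lemma}

\begin{proof}
We begin with a general statement.

\begin{claim}
Let $X\subset\R^n$ be compact, let $F$ be a normed space, and let $\Omega\subset X\times F$ be open.
Suppose that for every $j\ge -1$ the fiber $\Omega_x$ is $j$-connected outside an $\Hm^{j+1}$-null set of $x$.
Then every section of $\Omega$ over a closed subset extends to $X$.
\end{claim}

We use induction on the least $k\ge0$ with $\Hm^k(X)=0$. If $k=0$, then $X$ is empty.
A section over a closed set extends to a neighborhood, by Dugundji's extension theorem and the openness of $\Omega$.
Every point of $X$ has a neighborhood with a constant section.
So it suffices, given sections $s$ and $s'$ near nonempty compact sets $Z$ and $Z'$,
to find a section over $Z\cup Z'$ that equals $s$ on $Z$.

Let $\psi$ be the distance to $Z$.
By Eilenberg's inequality \cite[2.10.25]{Federer}, an $\Hm^{m+1}$-null set meets almost every level of $\psi$
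in an $\Hm^m$-null set.
So we can choose a small $c>0$ such that $P=Z'\cap\psi^{-1}(c)$ is $\Hm^{k-1}$-null
and, for each $j\ge-1$, the fiber $\Omega_x$ is $(j+1)$-connected outside an $\Hm^{j+1}$-null set of $x\in P$.

For $x\in P$, consider the paths from $s(x)$ to $s'(x)$ in $\Omega_x$.
After subtracting the straight path, they form an open subset of $P\times F'$,
where $F'$ is the normed space of paths in $F$ vanishing at both ends.
This subset satisfies the hypothesis of the claim, so by induction it has a section.
The section extends over $Z'\cap\psi^{-1}[c,c+\epsilon]$ for small $\epsilon$.
Now use $s$ where $\psi\le c$, follow the paths as $\psi$ increases from $c$ to $c+\epsilon$, and use $s'$ on the rest of $Z'$.
This proves the claim.

Let $F$ be the space of finitely supported real functions on the vertices of $\E(O)$, with the $\ell^1$ norm.
If $y\in F$ has positive maximum, define its leading vertices as above.
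For a subcomplex $\K$, let $\Omega(\K)$ be the set of such $y$ whose leading vertices span a simplex of $\K$.
A small change of $y$ creates no new leading vertex, so $\Omega(\K)$ is open.

Cover $\Omega(\K)$ by its open subsets $\{y_E>\frac12\max y\}$.
A nonempty finite intersection of these corresponds to a simplex of $\K$.
It is star-shaped about the barycenter of that simplex, and so is its intersection with $\K$.
Hence the inclusion $\K\to\Omega(\K)$ is a weak homotopy equivalence.

The sets $\Omega(\E(O-Y_x))$ are the fibers of an open subset of $B^n\times F$,
and $\iota$ is a section over $\partial B^n$ by (1).
By the claim, $\iota$ extends to a map from $B^n$ to $\Omega(\E(O))$, and hence to a map to $\E(O)$.
\end{proof}

We recall the general position facts that we need.
Let $a_x:A\to M$ be a generic smooth $n$-parameter family of embeddings of a surface, and put $G_x=a_x^{-1}(S)$.
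Germs of infinite Milnor number have infinite codimension \cite{Tougeron},
so every tangency with $S$ is isolated and has a polynomial local model.
Thus $G_x$ is a graph whose vertices are the tangencies. We allow circles as edges.
A curve {\em transverse} to $G_x$ is understood to miss the vertices.

Each vertex has even valence $2r$, and a defining function of $S$ vanishes there to some order $m\ge\max(2,r)$ on $A$.
A zero of order $m$ imposes $m(m+1)/2-2\ge\max(m-1,\,m^2/4)$ conditions on the parameter.
Put $d(x)=\sum\max(0,r-1)$, summed over the vertices of $G_x$.
Multijet transversality gives the following.
\begin{itemize}
\item[(G1)] For every $x$, we have $\sum r^2\le4n$ and $d(x)\le n$.
\item[(G2)] The set $\{x:d(x)\ge k\}$ lies in a countable union of smooth images of manifolds of dimension at most $n-k$.
\end{itemize}

The count in the next proof is the one used by Ivanov \cite{Ivanov} for the curve complex
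and by Iguchi \cite{Iguchi} for the $3$-sphere.

\begin{lemma}\label{solid}
Let $U\subset M$ be a solid torus with $\partial U$ transverse to $S$, and let $R=S-\Int U$.
Suppose that a meridian of $U$ meets $S$ transversely in $w$ points.
If $k\ge0$ and
\[
\chi_-(R)+\frac w2+k<2g-2,
\]
then $\E(\Int U)$ is $(k-1)$-connected.
\end{lemma}

\begin{proof}
Let $\iota:\partial B^n\to\E(\Int U)$ be simplicial, with $0\le n\le k$.
Span the given meridian by a disk $\Delta$, and apply Lemma \ref{family} with each $E^*$ disjoint from $\Delta$.
Perturb $\phi_x(\Delta)$, away from its boundary, to a generic family $\Delta_x$.
The walls $Y_x=\Delta_x$ satisfy condition (1) of Lemma \ref{selection}.
We show that $\E(\Int U-\Delta_x)$ is contractible for every $x$.

Any finite set of weak disks in $\Int U-\Delta_x$ lies in the interior of a ball $Q$,
whose complement is a small regular neighborhood of $(M-\Int U)\cup\Delta_x$.
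We may take $S-\Int Q$ to be a regular neighborhood of $R\cup(S\cap\Delta_x)$ in $S$.
Each of its components has
\[
-\chi\le\chi_-(R)+\frac w2+d(x)<2g-2 .
\]
Suppose that all loops of $S\cap\partial Q$ are inessential in $S$.
Then one of the pieces into which they cut $S$ is the complement of a union of disjoint disks.
This piece has $-\chi\ge2g-2$, so it lies in $Q$.
But its fundamental group surjects onto $\pi_1(M)\ne1$, a contradiction.

So some loop of $S\cap\partial Q$ is essential in $S$, and an innermost such loop bounds a weak disk in $\partial Q$.
This disk misses the given ones.
Hence the complex is nonempty, and each of its finite subcomplexes lies in a cone.
\end{proof}

\section{Intersection with level tori}\label{sec:tori}

Write the complement of the two cores of $M$ as $T\times(0,1)$, where $T$ is a torus,
and put $T_t=T\times\{t\}$.
Choose a basis $\lambda,\mu$ of $H_1(T)$ so that $\mu$ is the meridian of the lower solid torus
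and $\nu=p\lambda+q\mu$ is the meridian of the upper one.
A curve of class $\lambda$ in a level is isotopic to the lower core.

In this section we assume that $S$ is in {\em tame} position.
This means that $S$ contains neither core, and all critical points of the height $t$ on $S$ have finite Milnor number.
Every member of a generic family of positions is tame.
We allow any number of critical points on one level.

Put $K=2\sqrt g+4$. A level $T_t$ transverse to $S$ is called
\begin{itemize}
\item {\em compressing} if some loop of $S\cap T_t$ is essential in $S$ and inessential in $T_t$,
\item {\em light} if some simple closed curve of class $\lambda$ in $T_t$ meets $S$ transversely in at most $K$ points.
\end{itemize}
A compressing level contains a weak disk, bounded by an innermost loop of the stated kind.

\begin{proposition}\label{level}
Some level is compressing or light.
\end{proposition}

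The square root arises because changing the slope of many parallel loops at a single level has a quadratic cost.
The proof compares two smoothings of a diagram, like the extreme Kauffman states of a link diagram.

\begin{lemma}\label{quadratic}
Let $t$ be the only critical value in $[t-\epsilon,t+\epsilon]$.
Let $c^\pm\subset T$ be the projections of $S\cap T_{t\pm\epsilon}$, and let $R=S\cap(T\times[t-\epsilon,t+\epsilon])$.
Form $\widehat R$ by capping off each boundary loop of $R$ that is inessential in $T$.
Then the geometric intersection number of $c^-$ and $c^+$ is at most $2\chi_-(\widehat R)$.
\end{lemma}

\begin{proof}
The surface $R$ is a regular neighborhood in $S$ of the graph $G=S\cap T_t$.
Around a vertex, $S$ lies alternately above and below the sectors of $T_t-G$.
Up to isotopy, $c^+$ and $c^-$ are obtained from $G$ by smoothing every vertex along the sectors of the first and second kind, respectively.
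Vertices of valence $0$ or $2$ can be ignored.
A vertex of valence $2r>4$ can be split into a tree with $r-1$ vertices of valence $4$, without changing $c^\pm$ or $R$.
So assume that all vertices have valence $4$.

Suppose that at some vertex the two strands of $c^+$ belong to different loops, one of which is inessential in $T$.
Remove this vertex from $G$ by smoothing it as in $c^-$.
This cuts $R$ along an arc joining the two loops, and replaces the loops by their band sum.
It changes neither $c^-$, nor the isotopy class of the essential part of $c^+$, nor the abstract surface $\widehat R$.
Repeat this move, and the same move with signs exchanged, as long as possible.

Let $G_0$ be a component of the resulting graph that contributes essential loops to both $c^+$ and $c^-$,
and let $v$ be its number of vertices.
Its loops in $c^+$ are connected to one another through vertices. Since no move is possible, they are all essential.
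The same holds for $c^-$.
So the corresponding component of $\widehat R$ has no caps, and its Euler characteristic is $-v$.
The two smoothings of $G_0$ can be drawn disjointly near the vertices,
and with at most one crossing along each of the $2v$ edges. If $v=0$ they are parallel.
Loops from different components of $G$ are disjoint. Summing over the components proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{level}]
Suppose that no level is compressing or light.
On a transverse level, orient the essential loops coherently, and let $a\lambda+b\mu$ be their total class.
Some curve of class $\lambda$ meets $S$ in exactly $|b|$ points, so $|b|>K$.
Call $a/b$ the slope of the level.

Since $S$ misses a point of the lower core, it misses a meridian of $T_t$ for small $t$. So the slope there is $0$.
Similarly the slope is $p/q$ for $t$ near $1$.
Hence there are transverse levels with heights $t_0<\dots<t_N$ and classes $a_i\lambda+b_i\mu$ such that
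\begin{itemize}
\item there is exactly one critical value between $t_{i-1}$ and $t_i$,
\item the first slope is $0$, the last is $p/q$, and no other slope is $0$ or $p/q$.
\end{itemize}

Let $R_i$ be the part of $S$ between the heights $t_{i-1}$ and $t_i$.
Let $e_i$ be the value of $\chi_-$ after capping off all boundary loops of $R_i$ that are inessential in $S$.
Surgery on $S$ along all these loops produces a copy of $S$ and some spheres,
and the remaining loops are essential in that copy. Therefore $\sum e_i\le 2g-2$.

No level is compressing, so the loops capped off in $\widehat R_i$ are among those just capped off.
Any other capped loop is essential in its level and bounds an embedded disk in $M$.
Such a loop has class $\pm\mu$ or $\pm\nu$.
For otherwise its exterior would be a union of two solid tori along an incompressible annulus, hence irreducible,
whereas a trivial knot in $M$ has reducible exterior.

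Loops of these two classes occur only at height $t_0$, where there are $|b_0|$ of them,
and at height $t_N$, where there are at most $|b_N|$.
Capping off one loop lowers $\chi_-$ by at most one.
So Lemma \ref{quadratic} gives
\[
\frac pq\le\sum_{i=1}^N\frac{|a_ib_{i-1}-a_{i-1}b_i|}{|b_{i-1}b_i|}
\le\sum_{i=1}^N\frac{2e_i}{K^2}+\frac2{|b_1|}+\frac2{|b_{N-1}|}
<\frac{4g}{K^2}+\frac4K .
\]
Since $4g=(K-4)^2$, the right side equals $1-4(K-4)/K^2<1$. This contradicts $q<p$.
\end{proof}

\section{Construction of narrow annuli}\label{sec:annuli}

The light level of Proposition \ref{level} can jump as the position of $S$ varies.
We now bridge these jumps.
The curves that we pass through may meet $S$ many times,
but they will be enclosed in annuli whose boundary curves and spanning arcs do not.
The use of distance layers is borrowed from the planar separator theorem of Lipton and Tarjan \cite{Lipton-Tarjan}.

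A {\em core circle} of an annulus is an essential simple closed curve in it.

\begin{lemma}\label{layers}
Let $G$ be a finite graph in an annulus $A$, transverse to $\partial A$,
whose interior vertices have even valences $2r$.
Let $\sigma$ be a spanning arc of $A$ transverse to $G$ with the least possible number $h$ of crossings.
\begin{enumerate}
\item The graph $G$ contains $h$ closed edge paths in $\Int A$ that are essential in $A$, no two of which share an edge.
\item There are disjoint core circles $\delta_1,\dots,\delta_h$ in $\Int A$, transverse to $G$, with
$\sum|\delta_i\cap G|\le2\sum r^2$, such that $\sigma$ crosses $\delta_i$ once, just before its $i$th crossing with $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Label each component of $A-G$ by the least number of crossings needed to reach it from the boundary circle at which $\sigma$ starts.
Labels on the two sides of an edge differ by at most one.
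The arc $\sigma$ passes through regions labeled $0,1,\dots,h$ in order.
For $1\le i\le h$, let $C_i$ be the set of edges that separate the labels $i-1$ and $i$.
These sets are disjoint. They miss $\partial A$, because regions meeting $\partial A$ have label $0$ or label at least $h$,
according to the boundary circle.

Push each edge of $C_i$ slightly to the side labeled $i-1$.
Model a neighborhood of a vertex on a round disk with radial edges.
For each maximal run of consecutive sectors with labels at least $i$, other than the full cycle,
join the two pushed edges at its ends by a chord.
Any two such runs are nested or disjoint, so all these chords can be drawn disjointly.
We obtain disjoint closed $1$-manifolds, one for each $i$.
They meet $G$ only along chords. At a vertex there are at most $r$ chords, each with at most $2r$ crossings.

The arc $\sigma$ crosses the $i$th $1$-manifold exactly once.
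The component that it crosses is a core circle $\delta_i$, and $\delta_i$ follows an essential closed edge path in $C_i$.
\end{proof}

\begin{proposition}\label{narrow}
Let $a_x:A\to M$ be a generic family of embeddings of an annulus, defined near a compact set $X\subset\R^n$,
and let $G_x=a_x^{-1}(S)$.
Let $\gamma_1,\dots,\gamma_J$ be core circles in $\Int A$.
Suppose that for each $x\in X$ some $\gamma_j$ meets $G_x$ transversely in at most $K$ points.
Let $\Lambda$ be a positive integer and put $\tau=K+8n/\Lambda$.
Then there are annuli $A_x\subset A$, $x\in X$, bounded by core circles, with the following properties.
\begin{enumerate}
\item The set $\{(x,z):z\in A_x\}$ is closed in $X\times A$.
\item Each component of $\partial A_x$ meets $G_x$ transversely in at most $\tau$ points.
\item Some spanning arc of $A_x$ meets $G_x$ transversely in at most $\tau+\Lambda+1$ points.
\end{enumerate}
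\end{proposition}

\begin{proof}
Call the two boundary circles of $A$ the bottom and the top.
Fix a compact annulus $A'\subset\Int A$ that contains all $\gamma_j$ in its interior.

We first work near one parameter $y\in X$.
Choose a circle $\gamma=\gamma_j$ as in the hypothesis, and an annulus $A''\supset A'$ with boundary transverse to $G_y$.
Apply Lemma \ref{layers}(2) to the two halves into which $\gamma$ divides $A''$, starting from $\gamma$ in each half.
By (G1), the resulting circles meet $G_y$ in at most $8n$ points altogether.
So for some residue modulo $\Lambda$, the circles whose indices have that residue meet $G_y$ in at most $8n/\Lambda$ points.
Let $\Gamma_y$ consist of these circles and $\gamma$.

Then $\Gamma_y$ meets $G_y$ in at most $\tau$ points.
Any two consecutive circles of $\Gamma_y\cup\partial A''$ are joined by an arc that meets $G_y$ transversely in at most $\Lambda+1$ points.
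Choose thin disjoint collars of the circles of $\Gamma_y$, with the collar of $\gamma$ inside $A'$,
in which $G_y$ consists of arcs transverse to the collar levels.
All of this remains true for $G_x$, with the same circles, arcs and collars, when $x$ is in a neighborhood $O_y$ of $y$.

Call the components of the complement of the collars {\em gaps}.
Let $u_y:A\to\R$ be a smooth function that is constant on each gap,
increases monotonically by $1$ across each collar as a function of the collar level,
and passes from $-\frac12$ to $\frac12$ across the collar of $\gamma$.
For $x\in O_y$, the total variation of $u_y$ along $G_x$ is at most $\tau$.

Next we average. Take a finite partition of unity $\{\rho_y\}$ on $X$ subordinate to the sets $O_y$, and put
\[
\bar u_x=\sum_y\rho_y(x)\,u_y .
\]
The total variation of $\bar u_x$ along $G_x$ is at most $\tau$.
Also $\bar u_x\le-\frac12$ below $A'$ and $\bar u_x\ge\frac12$ above $A'$.
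So for a set of $c\in(-\frac12,\frac12)$ of positive measure,
the level $\bar u_x^{-1}(c)$ is regular and meets $G_x$ transversely in at most $\tau$ points.
Each such level contains a core circle in $A'$.

Choose two such circles, at different levels, for each $x$.
They persist under small changes of $x$ and $c$.
We can therefore cover $X$ by finitely many compact sets, each carrying two continuous families of such circles at constant levels $c$,
so that all the values $c$ used are distinct.
The circles defined at a given $x$ are then disjoint.
Let $A_x$ be the annulus between the lowest and the highest of them.
Properties (1) and (2) follow.

Suppose that (3) fails at $x$.
By Lemma \ref{layers}(1), the graph $G_x\cap\Int A_x$ contains more than $\tau+\Lambda+1$ essential closed paths,
no two of which share an edge.
Fix $y$ with $\rho_y(x)>0$.
A path that meets a collar of $\Gamma_y$ contains a point of $\Gamma_y\cap G_x$, so at most $\tau$ paths do so.
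Each of the other paths lies in a gap, and must cross the arc chosen across that gap.
Thus a gap contains at most $\Lambda+1$ paths, and at least two different gaps contain paths.

Let $z^-$ and $z^+$ be points on the lower and upper boundary of $A_x$.
Each path separates $z^+$ from the bottom of $A$, and $z^-$ from the top.
So $u_y(z^-)$ is at most the value of $u_y$ on the lower of the two gaps,
and $u_y(z^+)$ is at least its value on the upper one.
Hence $u_y(z^+)-u_y(z^-)\ge1$.
Averaging over $y$ gives $\bar u_x(z^+)-\bar u_x(z^-)\ge1$.
This is impossible, since both values lie in $(-\frac12,\frac12)$.
\end{proof}

\section{Connectivity of disk complex}\label{sec:proof}

We now prove Theorem \ref{main}.
Let $\iota:\partial B^n\to\E(M)$ be simplicial, where $0\le n-1\le2g-21p\sqrt g$.
Since $2p\sqrt g>3$, we have
\begin{equation}\label{range}
n<2g-2-19p\sqrt g .
\end{equation}
We will construct a system of walls that satisfies Lemma \ref{selection} with $O=M$.

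Apply Lemma \ref{family}, taking each $E^*$ to lie in a level $T_{s_E}$.
Keeping the boundary values, perturb $\phi_x$ to be smooth and generic over $\Int B^n$.
Put $S_x=\phi_x^{-1}(S)$.
For $x\in\Int B^n$ the surface $S_x$ is tame, so it has a compressing or light level by Proposition \ref{level}.
For $x\in\partial B^n$, let $E$ be a leading disk.
Then $E^*$ is a weak disk for $S_x$, so every transverse level close to $T_{s_E}$ is compressing.

For each $x$ select one such level, a compressing one if $x\in\partial B^n$.
On a light level choose a curve of class $\lambda$ that meets $S_x$ transversely in at most $K$ points.
On a compressing level choose a weak disk, and a curve of class $\lambda$ disjoint from it.
These choices persist under small changes of the parameter and the height.
By compactness we obtain finitely many compact sets $Z_j$ whose interiors in $B^n$ cover $B^n$,
distinct heights $t_j$ different from all $s_E$, and curves $\gamma_j\subset T_{t_j}$ of class $\lambda$.
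Each index $j$ is assigned one of the following two types.
\begin{enumerate}
\item For $x\in Z_j$ there is a weak disk $E_j(x)\subset T_{t_j}-\gamma_j$ for $S_x$, depending continuously on $x$.
\item The set $Z_j$ lies in $\Int B^n$, and $\gamma_j$ meets $S_x$ transversely in at most $K$ points for $x\in Z_j$.
\end{enumerate}

The curves $\gamma_j$ lie on distinct levels and are isotopic in $T$.
So they are core circles in the interior of a single compact annulus $A\subset T\times(0,1)$,
which meets each level of some interval in one curve.
Note that $A$ is disjoint from every disk $E_j(x)$.

Let $X$ be the complement in $B^n$ of the interiors of the sets $Z_j$ of type (1).
It is a compact subset of $\Int B^n$, covered by the sets of type (2).
Perturb $\phi_x|_A$ near $X$ to a generic family $a_x$.
For a small perturbation, $a_x(A)$ remains disjoint from the disks $\phi_x(E_j(x))$,
and the hypothesis of Proposition \ref{narrow} holds.
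Apply that proposition with $\Lambda=\lceil4\sqrt g\,\rceil$. Since $n\le 2g$, we have
\[
\tau\le6\sqrt g+4,\qquad \tau+\Lambda+1\le10\sqrt g+6 .
\]

Define $Y_x$ to be the union of the disks $\phi_x(E_j(x))$, for all $j$ of type (1) with $x\in Z_j$,
together with the annulus $a_x(A_x)$ if $x\in X$.
This is a system of walls, and the pieces of each $Y_x$ are disjoint.
For $x\in\partial B^n$, the wall lies in the tori $\phi_x(T_{t_j})$, while a leading disk $E$ lies in $\phi_x(T_{s_E})$.
So condition (1) of Lemma \ref{selection} holds.

\begin{claim}
The complex $\E(M-Y_x)$ is contractible if $x\notin X$, and is $(n-d(x)-1)$-connected if $x\in X$.
\end{claim}

\begin{proof}
Case $1$. The point $x$ lies in some $Z_j$ of type (1). This includes all $x\notin X$.

A weak disk is then a component of $Y_x$.
A close parallel copy of it is a weak disk that misses $Y_x$ and any given finite set of weak disks in $M-Y_x$.
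So $\E(M-Y_x)$ is contractible.

Case $2$. The point $x$ lies in no $Z_j$ of type (1).

Now $Y_x=a_x(A_x)$. Let $N$ be a thin regular neighborhood of this annulus,
such that $R=S\cap N$ is a regular neighborhood of the graph $S\cap Y_x$.
Then $\chi_-(R)\le d(x)$.

The annulus is isotopic to a band between two level curves of class $\lambda$.
So $N$ is isotopic to the lower solid torus, and $U=M-\Int N$ is a solid torus.
The meridian of $U$ is $p\lambda+q\mu$, where $\lambda$ is parallel to a boundary circle of $Y_x$,
and $\mu$ runs along both sides of a spanning arc of $Y_x$.
By Proposition \ref{narrow}, the geometric intersection numbers of $S\cap\partial N$ with $\lambda$ and $\mu$
are at most $\tau$ and $2(\tau+\Lambda+1)$.
So some meridian of $U$ meets $S$ in $w$ points, where
\[
\frac w2\le p(3\sqrt g+2)+q(10\sqrt g+6)\le p(13\sqrt g+8)\le19p\sqrt g .
\]
By \eqref{range}, Lemma \ref{solid} applies with $k=n-d(x)$.
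Hence $\E(M-N)$ is $(n-d(x)-1)$-connected.
Every finite subcomplex of $\E(M-Y_x)$ lies in $\E(M-N)$ when $N$ is thin enough, and the claim follows.
\end{proof}

If $\E(M-Y_x)$ is not $j$-connected, then $x\in X$ and $d(x)\ge n-j$.
By (G2), the set of such $x$ is $\Hm^{j+1}$-null.
So condition (2) of Lemma \ref{selection} also holds, and $\iota$ is null-homotopic.
This proves Theorem \ref{main}.

\section{Sharpness of the growth rate}\label{sec:sharp}

Corollary \ref{law} follows from Theorem \ref{main} and the two propositions below.
The first uses the link criterion for Leray complexes; compare \cite{Kalai-Meshulam}.

\begin{proposition}
If $S$ is topologically minimal, then $\ind(S)\le2g-1$.
\end{proposition}

\begin{proof}
Let $\K$ be a finite dimensional complex such that $\K$ and the links of all its simplices
have no reduced homology in degrees $k\ge m$.
We show by induction on dimension that the same holds for every full subcomplex $\mathcal L$.
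Adding a vertex $v$ to a full subcomplex cones off a full subcomplex of the link of $v$.
By induction, this step is injective on reduced homology in degrees $k\ge m$.
Adding the missing vertices one at a time, we see that $\widetilde H_k(\mathcal L)$ injects into $\widetilde H_k(\K)=0$.

By Harer \cite{Harer}, the curve complex of $S$ has no homology above degree $2g-2$,
and the curve complex of a connected surface $Q$ with nonempty boundary and $\chi(Q)<0$
has no reduced homology above degree $|\chi(Q)|-1$.
A link in the curve complex of $S$ is a join of complexes of the second kind, with $\sum|\chi(Q)|=2g-2$.
So the preceding paragraph applies with $m=2g-1$, and $\D_S$ has no homology above degree $2g-2$.
If it is also $(2g-2)$-connected, then it is contractible.
\end{proof}

\begin{proposition}
If $\ell=g-1$ is a prime greater than $3$, then $S$ is topologically minimal.
\end{proposition}

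\begin{proof}
Among the numbers $q+jp$ with $0\le j<\ell$, at most one is divisible by $\ell$,
and at most two are congruent to $\pm1$ modulo $p\ell$.
Let $q'$ be one of the others. Then $M$ is an $\ell$-fold cyclic cover of $M'=L(p\ell,q')$.
The cores of the two solid tori $V_0,V_1$ of $M'$ have classes $k_0,k_1\in H_1(M')$ with $k_1\ne\pm k_0$.

Join two parallel Heegaard tori of $M'$ by a vertical tube, and call the resulting genus $2$ Heegaard surface $S'$.
One side $H$ is a boundary connected sum of $V_0$ and $V_1$.
The other side $H'$ is $\textrm{(punctured torus)}\times I$.

\begin{claim}
$H^1(\D_{S'};\Z/\ell)\ne0$.
\end{claim}

Let $c\subset S'$ be an essential separating curve that bounds disks on both sides.
It splits off a trivial handle and leaves a genus one splitting of $M'$.
Let $k(c)$ and $k'(c)$ be the classes, up to sign, of the cores of this splitting on the sides $H$ and $H'$.
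Their linking number is $\pm1/p\ell$, so each determines the other.

Any compressing disk $D\subset H$ disjoint from $c$ determines $k(c)$.
Indeed, if $D$ separates $H$, then $\partial D$ is isotopic to $c$.
Otherwise let $y\in H_1(M')$ be the class of the core of the solid torus obtained by cutting $H$ along $D$.
If $y\ne0$, then $k(c)=\pm y$. If $y=0$, then $k(c)$ is represented by any loop in $H$ that crosses $D$ once.
In the same way, a compressing disk in $H'$ disjoint from $c$ determines $k'(c)$, and hence $k(c)$.

Two disjoint compressing disks $D\subset H$ and $E\subset H'$ are always disjoint from some such curve $c$.
If one of them is separating, take a curve parallel to its boundary.
If neither is, their boundaries are not parallel, since $M'$ is irreducible.
They then cut $S'$ into a four-holed sphere,
and we take $c$ to separate the two copies of $\partial D$ from the two copies of $\partial E$.

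Label the edge from $D$ to $E$ by $k(c)$. This label is determined by either endpoint.
So the cochain that equals $1$ on such edges with label $\pm k_0$, and vanishes on all other edges, is a cocycle.
For $i=0,1$, the meridian disk $D_i$ of $V_i$ is disjoint from a disk $E_i=\textrm{(arc)}\times I$ in $H'$,
and the edge from $D_i$ to $E_i$ has label $\pm k_{1-i}$.
The disk complexes of $H$ and $H'$ are connected \cite{McCullough}.
So these two edges lie on a loop whose other edges join disks on the same side.
The cocycle takes the value $\pm1$ on this loop, which proves the claim.
In particular $\ind(S')=2$.

The preimage of $S'$ is a Heegaard surface of $M$ of genus $\ell+1$, so we may take it to be $S$.
The deck group $\Z/\ell$ acts on $\D_S$, regarded as a subcomplex of the curve complex.
Using geodesics of an invariant hyperbolic metric, we see that an invariant simplex is the preimage of a multicurve in $S'$.
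Handlebody groups are torsion free.
So by Dehn's lemma a curve in $S'$ bounds a disk in $H$ or $H'$ exactly when the components of its preimage bound disks.
Hence the fixed set in $\D_S$ is the barycentric subdivision of $\D_{S'}$.

By Smith's theorem \cite[Section VII.10]{Brown}, the fixed set of a simplicial action of $\Z/\ell$
on a contractible finite dimensional complex is $\Z/\ell$-acyclic.
So the claim shows that $\D_S$ is not contractible.
\end{proof}

We do not know whether the error term $\sqrt g$ has the right order.
Lee's surfaces show that the growth rate $2g$ fails in every Haken manifold,
and it is natural to ask whether incompressible surfaces are the only obstruction.

\begin{question}
In a closed orientable irreducible non-Haken $3$-manifold,
do topologically minimal surfaces of genus $g$ have index $2g-o(g)$?
\end{question}

\end{document}
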